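\documentclass{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem*}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\N}{\mathbb N}
\newcommand{\Z}{\mathbb Z}
\newcommand{\resf}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\Fil}{\mathcal F}
\newcommand{\cO}{\mathcal O}
\newcommand{\cH}{\mathcal H}
\newcommand{\Tame}{\mathsf{Tame}}
\DeclareMathOperator{\HA}{HA}
\DeclareMathOperator{\HP}{HP}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\sd}{sd}
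\DeclareMathOperator{\wt}{wt}

\begin{document}
\title[Cyclic homology of noncommutative dagger algebras]{Analytic and periodic cyclic homology of noncommutative dagger algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let \(D\) be a dagger algebra in mixed characteristic, with a basis whose Gauss norms are submultiplicative. We prove that its analytic and periodic cyclic homology agree if its reduction has a finite projective bimodule resolution that respects lengths up to an additive constant. For a large class of noncommutative algebras in characteristic \(p\), it follows that the periodic cyclic homology of a finitely generated dagger lifting is independent of the lifting. We apply this to group algebras, and compute the analytic cyclic homology of enveloping algebras and other filtered deformations.
\end{abstract}

\maketitle

\section{Introduction}

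Fix a complete discrete valuation ring \(V\) of mixed characteristic \((0,p)\), and write \(\pi\), \(F\) and \(\resf\) for a uniformiser, the fraction field and the residue field. Monsky and Washnitzer \cite{MW} lift the coordinate ring of a smooth affine variety over \(\resf\) to a weakly complete, or \emph{dagger}, algebra \(D\), and prove that the de Rham cohomology of \(D\otimes F\) does not depend on the lifting. For noncommutative \(D\), there are two candidates to replace de Rham cohomology. Periodic cyclic homology \(\HP_*(D\otimes F)\) can be computed from resolutions, but may depend on the lifting. The analytic cyclic homology \(\HA_*(D)\) of Corti\~nas, Meyer and Mukherjee \cite{CMM} depends only on \(D/\pi D\) under a mild hypothesis \cite{MM-HA}, but is much harder to compute.

In \cite{MM-HL}, Meyer and Mukherjee single out as a key open question when these two theories agree. Over \(\mathbb C\), Khalkhali \cite{Khalkhali} proved that entire and periodic cyclic cohomology agree for Banach algebras of finite projective dimension. An example in \cite{MM-HL} shows that finite projective dimension alone is not enough over \(V\). The general positive result in the literature concerns dimension one: it applies to quasi-free algebras with a connection satisfying a growth condition \cite{CMM}. This article proves the comparison in every finite dimension.

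We start from the method of Mukherjee \cite{Mukherjee}, who adapts work of Meyer \cite{Meyer} to the nonarchimedean setting. If the contracting homotopy of a resolution has controlled growth, then it extends to the dagger completion. The completion map is then isocohomological, and a resolution of finite length reduces the periodic cyclic complex of the completion to finitely many form degrees. We apply this method to the completed tensor algebras that define \(\HA_*\). We call a dagger algebra \emph{based} if it consists of the overconvergent series in a basis with a length function, and the associated Gauss norms are submultiplicative. Its reduction is then filtered by length. A filtered algebra has \emph{finite filtered dimension} if it has a finite projective bimodule resolution in which all maps, including a contracting homotopy, raise the filtration by a bounded amount. Our main result is the following:

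\begin{theorem*}
Let \(D\) be a based dagger algebra whose reduction has finite filtered dimension. Then \(\HA_*(D)\cong\HP_*(D\otimes F)\).
\end{theorem*}

Taking all lengths to be zero gives a nonarchimedean version of Khalkhali's theorem (Corollary \ref{cor:Banach}). For finitely generated algebras, we obtain a noncommutative version of the theorem of Monsky and Washnitzer:

\begin{theorem*}
Let \(A\) be a filtered \(\resf\)-algebra of finite filtered dimension such that \(\gr A\) is connected and finitely presented. Then \(\HP_*(D\otimes F)\cong\HA_*(A)\) for every finitely generated dagger lifting \(D\) of \(A\).
\end{theorem*}

This covers quantum tori, rings of crystalline differential operators, and all algebras of finite Hochschild dimension that are finite over a finitely generated centre. The closest earlier result on independence of the lifting is due to Petrov and Vologodsky \cite{PV}. Over the Witt vectors of a perfect field of odd characteristic, they identify \(p\)-adically completed periodic cyclic homology with the periodic topological cyclic homology of the reduction. That result concerns neither dagger completions nor ramified \(V\).

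The difficulty in the proof lies in the denominators. Analytic cyclic homology is defined by tubes of radius tending to \(1\) around \(D\) in its tensor algebra. Goodwillie's contraction \cite{Goodwillie} of the relative complex divides by \(n\) in weight \(n\). It therefore accumulates the denominator \(n!\), and only controls tubes of radius less than \(|p|^{1/(p-1)}\). We show that in dimension \(d\), all the weights between two consecutive multiples of \(p^r\) can be contracted at once, with the single denominator \(p^{(2d+2)r}\). This plays the role of Dwork's use of Frobenius to enlarge a radius of convergence. Our Frobenius comes from edgewise subdivision, as in \cite{BHM} and in Kaledin's noncommutative Cartier isomorphism \cite{Kaledin}. We combine it with a variant of Bouc's method \cite{Bouc} of shortening complexes of permutation modules. Two applications are as follows:

\begin{theorem*}
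\begin{enumerate}
\item Let \(G\) be a group without \(p\)-torsion that is word-hyperbolic, or acts geometrically on a \(\mathrm{CAT}(0)\) polyhedral complex. Then \(\HA_*(\resf[G])\cong\HP_*(V[G]^\dagger\otimes F)\).
\item Let \(A\) be a filtered \(V\)-algebra such that \(\gr A\) is finitely generated, is free of finite rank in each degree, and has finite Hochschild dimension modulo \(\pi\). Then \(\HA_*(A/\pi A)\cong\HP_*(\Fil_0A\otimes F)\).
\end{enumerate}
\end{theorem*}

The article has three further sections. Section \ref{sec:prelim} sets up homological algebra with a growth condition and describes the analytic cyclic complex in these terms. Section \ref{sec:main} bounds the denominators and proves the main theorem. Section \ref{sec:applications} treats liftings, group algebras and filtered deformations.

\section{Preliminaries}\label{sec:prelim}

\subsection{Based modules and tame maps}

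Let \(\nu\) be the valuation with \(\nu(\pi)=1\). Recall from \cite{MM-tf} that a dagger algebra is a complete, bornologically torsionfree \(V\)-algebra in which \(\sum_j\pi^jM^{j+1}\) is bounded whenever \(M\) is. Tensor products of complete bornological modules are completed throughout.

Let \(I\) be a set with a length function \(|\cdot|\colon I\to\N\). The \emph{based module} \(E(I)\) consists of the series \(x=\sum_{w\in I}c_ww\) with \(c_w\in V\) and \(\nu(c_w)-\eps|w|\to\infty\) for some \(\eps>0\). Put
\[
v_\eps(x)=\inf_w\bigl(\nu(c_w)-\eps|w|\bigr).
\]
A subset is bounded if \(v_\eps\) is bounded below on it for some \(\eps>0\). We have \(E(I)\otimes E(J)=E(I\times J)\), where lengths are added.

\begin{definition}
A \(V\)-linear map \(f\) between submodules of based modules is \emph{tame} if there is \(C>0\) such that
\[
v_\eps(fx)\ge v_\eps(x)-C\eps\qquad\text{for all }x\text{ and }0<\eps\le1/C.
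\]
Let \(\Tame\) be the category of images of tame idempotents on based modules, with tame maps as morphisms.
\end{definition}

This category is \(V\)-linear, symmetric monoidal and idempotent complete. In terms of matrix entries, tameness of \(f\colon E(I)\to E(J)\) means a bound
\[
|w'|\le|w|+C'\bigl(1+\nu(f_{w'w})\bigr).
\]
So deleting entries preserves tameness. Moreover, the morphisms \(E(I)\to E(J)\) in the quotient category \(\Tame/\pi\) are precisely the linear maps \(\resf[I]\to\resf[J]\) of \emph{finite degree}, that is, those raising lengths by a bounded amount. If \(f\) is a tame endomorphism, then \(\pi f\) raises \(v_\eps\) by at least \(1/2\) for small \(\eps\). Hence \(1-\pi f\) has a tame inverse.

\begin{definition}
A \emph{based dagger algebra} is a unital \(V\)-algebra \(D=E(I)\) with \(1\in I\) and \(|1|=0\), such that \(v_\eps(xy)\ge v_\eps(x)+v_\eps(y)\) for all \(x,y\) and all sufficiently small \(\eps\).
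\end{definition}

Since \(v_0\ge0\), every bounded subset satisfies \(v_\eps\ge-1\) for small \(\eps\). So \(D\) is indeed a dagger algebra. Its reduction is a filtered algebra, with \(\Fil_\ell\) spanned by the basis elements of length at most \(\ell\). Filtrations of algebras will always be increasing, exhaustive, multiplicative and indexed by \(\N\).

\begin{example}\label{ex:based}
A nonzero, unital, \(\pi\)-adically complete, torsionfree \(V\)-algebra in which all subsets are bounded is based, with all lengths zero. If \(A\) is a filtered \(V\)-algebra with \(\gr A\) finitely generated and free of finite rank in each degree, then \(A^\dagger=E(I)\) for a basis \(I\ni1\) adapted to the filtration. For a finitely generated group, \(V[G]^\dagger=E(G)\) with respect to word length \cite{MM-tf}.
\end{example}

A \emph{weight} on \(E=E(I)\) is a function \(\wt\colon I\to\N\) with \(\wt(w)\le|w|\). Weights are added in tensor products. We write \(E_n\) for the part of weight \(n\), and \(f_{n'n}\) for the component of a map from weight \(n\) to weight \(n'\). For \(\alpha\ge0\), let \(\cO_\alpha(E)\) be the space of series with coefficients in \(F\) such that \(\nu(c_w)-\eps|w|+\alpha\wt(w)\to\infty\) for some \(\eps>0\). Its bornology is defined by the functions
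\[
v_{\eps,\alpha}(x)=\inf_w\bigl(\nu(c_w)-\eps|w|+\alpha\wt(w)\bigr).
\]
This construction commutes with tensor products, and \(\cO_0(E)=E\otimes F\).

\subsection{Tame resolutions}

Let \(D\) be a based dagger algebra and \(\bar D=D/V1\). Put \(\Omega^k(D)=D\otimes\bar D^{\otimes k}\). The normalised bar resolution is spliced from the bimodule extensions
\begin{equation}\label{eq:bar}
\Omega^{k+1}(D)\rightarrowtail D\otimes\bar D^{\otimes k}\otimes D\twoheadrightarrow\Omega^k(D),
\end{equation}
which split in \(\Tame\).

\begin{definition}
We say that \(D\) has \emph{tame dimension} at most \(d\) if \eqref{eq:bar} splits by a tame bimodule map for \(k=d\). The \emph{filtered dimension} of a filtered \(\resf\)-algebra is defined in the same way, using maps of finite degree.
\end{definition}

By Schanuel's lemma, it is equivalent to ask for a resolution of length \(d\) by retracts of free bimodules in which the idempotents, the differentials and a linear contracting homotopy are all tame, respectively of finite degree. The extensions \eqref{eq:bar} then split for all \(k\ge d\). Passing to commutator quotients, we get a decomposition of the normalised Hochschild complex in \(\Tame\),
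\begin{equation}\label{eq:small}
(\Omega^\bullet(D),b)=Q\oplus Q',
\end{equation}
where \(Q\) lives in degrees at most \(d\) and \(Q'\) is contractible. If the multiplication preserves a weight, we may take all these maps to preserve it, by discarding the other components of the splittings.

\begin{lemma}\label{lem:lift}
\begin{enumerate}
\item If \(D/\pi D\) has filtered dimension at most \(d\), then \(D\) has tame dimension at most \(d\).
\item If \(A\) is a filtered \(\resf\)-algebra and \(\gr A\) has Hochschild dimension at most \(d\), then \(A\) has filtered dimension at most \(d\).
\end{enumerate}
\end{lemma}

\begin{proof}
The middle term of \eqref{eq:bar} is free. So a finite degree bimodule retraction modulo \(\pi\) lifts to a tame bimodule map \(\rho\) into \(\Omega^{d+1}(D)\). Its restriction to \(\Omega^{d+1}(D)\) is \(1-\pi f\) with \(f\) tame, and \((1-\pi f)^{-1}\rho\) is a retraction. For (2), lift a graded retraction in the same way. The restriction now differs from the identity by a map that strictly lowers the filtration, so it has a filtration-preserving inverse.
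\end{proof}

\subsection{The analytic cyclic complex}\label{sub:HA}

Let \(D=E(I)\) be a based dagger algebra. Increase all lengths in \(I\) by one, and adjoin a new unit of length zero. This makes the unitalisation \(D^+\) a based dagger algebra. Consider the based module on the words
\[
w=e_0\,de_1\cdots de_{2n},\qquad e_0\in I\sqcup\{1\},\quad e_1,\dots,e_{2n}\in I,
\]
with \(|w|=\sum|e_i|\) and \(\wt(w)=n\). We call it \(S\) when it carries the ordinary product of differential forms, and \(R\) when it carries the Fedosov product \(x\circ y=xy-dx\,dy\). Both are based dagger algebras, by the Leibniz rule.

The unitalised tensor algebra of \(D\) is the subalgebra \(\bigoplus_nR_n\) of \(R\) \cite{CQ}. Its \(m\)-th tube algebra is \(U_m^+=\bigoplus_n\pi^{-\lfloor n/m\rfloor}R_n\), with the direct sum bornology. Let \(T_m^+=V\oplus T_m\) be the dagger completion of \(U_m^+\). Then, by definition \cite{CMM},
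\[
\HA_*(D)=H_*\bigl(\operatorname{holim}_mX(T_m\otimes F)\bigr),
\]
where \(X\) is the Cuntz--Quillen \(X\)-complex. (The relative dagger completion used there equals the absolute one because \(D\) is a dagger algebra; see \cite[Section 2.2]{CMM}.) If the quotient bornology on \(D/\pi D\) is the fine one, then the main theorem of \cite{MM-HA} gives
\begin{equation}\label{eq:reduction}
\HA_*(D)\cong\HA_*(D/\pi D).
\end{equation}
This applies whenever \(I\) has finitely many elements of each length.

\begin{lemma}\label{lem:tube}
\begin{enumerate}
\item We have \(T_m^+\otimes F\cong\cO_{1/m}(R)\).
\item This algebra is quasi-free.
\item If \(D\) has tame dimension at most \(d\), with \(d\ge2\), then so does \(S\).
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Put \(\alpha=1/m\), and let \(T'\subseteq\cO_\alpha(R)\) consist of the series with \(\nu(c_w)\ge-\lfloor\wt(w)/m\rfloor\). The Fedosov product does not lower weights, so \(v_{\eps,\alpha}(x\circ y)\ge v_{\eps,\alpha}(x)+v_{\eps,\alpha}(y)\) for small \(\eps\). Also \(v_{0,\alpha}\ge0\) on \(T'\). As before, it follows that \(T'\) is a dagger algebra, and the inclusion \(U_m^+\to T'\) is bounded.

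Fix \(\eps>0\) and an integer \(\kappa\ge1/\eps\). The elements
\[
\pi^{\lfloor\eps|g|/2\rfloor-\lfloor\wt(g)/m\rfloor}g,\qquad g\text{ a word with }\wt(g)\le m\kappa,
\]
form a bounded subset \(M\) of \(U_m^+\). Any word \(w\) is a product \(g_0\circ\dots\circ g_j\), where \(\wt(g_0)<m\kappa\) and \(g_1,\dots,g_j\) are closed forms of weight \(m\kappa\). Here \(j\le\eps|w|/2\). Thus \(\pi^jM^{j+1}\) contains \(\pi^aw\) for some \(a\le\eps|w|-\alpha\wt(w)+1\). A bounded homomorphism from \(U_m^+\) to a dagger algebra is bounded on the set of these monomials. It therefore extends uniquely to \(T'\) by summing series, so \(T'=T_m^+\).

(2) For the unitalised tensor algebra \(T\), the bimodule \(\Omega^1(T)\) is isomorphic to \(T\otimes D\otimes T\), with universal derivation
\[
a\mapsto1\otimes a\otimes1,\qquad
da\,da'\mapsto1\otimes aa'\otimes1-1\otimes a\otimes a'-a\otimes a'\otimes1.
\]
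The isomorphism and its inverse do not decrease \(v_\eps\) for small \(\eps\), and they lower weights by at most one. So they extend to \(\cO_\alpha\), and \(\Omega^1(\cO_\alpha(R))\) is a free bimodule.

(3) The algebra \(D^+\cong V\times D\) has tame dimension at most \(d\). Let \(W\subseteq S\) be the based module on the words with \(e_0=1\). Multiplication gives tame isomorphisms \(D^+\otimes W\cong S\cong W\otimes D^+\). Hence the functor \(S\otimes_{D^+}-\otimes_{D^+}S\) is \(W\otimes-\otimes W\) on underlying objects, and preserves tame resolutions. The truncated bar resolution gives resolutions of \(\Omega^2(D^+)\) and \(D^+\) of lengths \(d-2\) and \(d\). We obtain resolutions of these lengths for the first two terms of
\[
S\otimes_{D^+}\Omega^2(D^+)\otimes_{D^+}S\rightarrowtail S\otimes_{D^+}S\twoheadrightarrow S.
\]
This sequence splits in \(\Tame\), being \(D^+\) tensored with the standard sequence \(W\otimes D^{\otimes2}\otimes W\rightarrowtail W\otimes W\twoheadrightarrow W\) of a free algebra. A mapping cone gives the required resolution of \(S\).
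\end{proof}

\section{Homological algebra for completed tensor algebras}\label{sec:main}

In this section, \(S\) is any based dagger algebra of tame dimension at most \(d\) whose multiplication preserves a weight. We let \(R\) be a second based dagger algebra with the same underlying module and unit. We assume that the difference of the two multiplications either strictly raises weights or strictly lowers them, and call these the \emph{raising} and the \emph{lowering} case. The algebras of Section \ref{sub:HA} belong to the raising case. The letter \(C\) denotes constants that may change from line to line.

\subsection{Complexes of permutation modules}

Let \(\Gamma\) be a finite cyclic \(p\)-group. We say that a \(V[\Gamma]\)-module has \emph{permutation type} if it is of the form \(\bigoplus_{K\le\Gamma}V[\Gamma/K]\otimes_VU_K\) with torsionfree \(V\)-modules \(U_K\). The \emph{Brauer quotient} of a module \(Y\) at \(K\) is
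\[
Y(K)=Y^K\Big/\Bigl(\pi Y^K+\sum_{K'<K}\operatorname{tr}_{K'}^KY^{K'}\Bigr).
\]

\begin{lemma}\label{lem:permutation}
Let \(Y\) be a chain complex of modules of permutation type in nonnegative degrees. Suppose that
\begin{enumerate}
\item \(Y\) is \(\Gamma\)-homotopy equivalent to a bounded complex;
\item \(H_i(Y(K))=0\) for all \(K\le\Gamma\) and \(i>d\);
\item every \(K\) for which some \(U_K\) is nonzero has order dividing \(N\).
\end{enumerate}
Then \(N^{d+1}\) annihilates the Tate hypercohomology \(\widehat{\mathbb H}^*(\Gamma,Y)\).
\end{lemma}

\begin{proof}
Let \(\Pi=\bigoplus_KV[\Gamma/K]\) and \(\Lambda=\End_\Gamma(\Pi)\). The terms of \(\Hom_\Gamma(\Pi,Y)\) are flat right \(\Lambda\)-modules. For left \(\Lambda\)-modules \(M\) of finite length, put
\[
h_i(M)=H_i\bigl(\Hom_\Gamma(\Pi,Y)\otimes_\Lambda M\bigr).
\]
These functors have long exact sequences, and they vanish for large \(i\) by (1). If \(\Psi\) is a Brauer quotient or a Tate cohomology functor, then evaluation is an isomorphism \(\Hom_\Gamma(\Pi,Y_i)\otimes_\Lambda\Psi(\Pi)\cong\Psi(Y_i)\). Indeed, \(\Psi\) is additive and commutes with tensoring by flat \(V\)-modules.

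Every simple \(\Lambda\)-module embeds in some \(\Pi(K)\). To see this, let \(e_K\in\Lambda\) be the projection onto \(V[\Gamma/K]\). The ring \(e_K\Lambda e_K=V[\Gamma/K]\) is local. So each \(\Lambda e_K\) has a unique simple quotient, and all simple modules arise in this way. Now \(\Pi(K)=\bigoplus_{K'\ge K}\resf[\Gamma/K']\). The norm element of \(\Gamma/K\) kills the summands with \(K'\ne K\) and has rank one on the remaining summand. Its image is a one-dimensional \(\Lambda\)-submodule on which \(e_K\) is the identity, as required.

Unless all \(h_i\) vanish, let \(e\) be the largest index with \(h_e\ne0\). Then \(h_e\) is left exact, and it is nonzero on some simple module. Hence \(h_e(\Pi(K))=H_e(Y(K))\) is nonzero for some \(K\), and \(e\le d\) by (2). In particular, the groups
\[
H_i\bigl(\widehat H^j(\Gamma,Y_\bullet)\bigr)=h_i\bigl(\widehat H^j(\Gamma,\Pi)\bigr)
\]
vanish unless \(0\le i\le d\). They are killed by \(N\), by (3) and Shapiro's lemma. They form the second page of the hypercohomology spectral sequence of the bounded complex in (1). So each hypercohomology group has a filtration with \(d+1\) subquotients, each killed by \(N\).
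\end{proof}

We use three standard facts about a cyclic module \(Y\).

First, its edgewise subdivision \(\sd_qY\), with \((\sd_qY)_k=Y_{q(k+1)-1}\), is a simplicial module with an action of \(\Z/q\). It has the same homology as \(Y\), and it models the restriction of the circle action to \(\Z/q\) \cite[Section 1]{BHM}.

Second, \(\HP_*(Y)\) is the homology of the Tate construction for the circle action \cite{Hoyois}. The cone of multiplication by \(q\) on that construction is the Tate construction for \(\Z/q\) \cite[Lemma IV.4.12]{NS}. So there is an exact sequence
\begin{equation}\label{eq:Tate}
0\to\HP_j(Y)/q\to\widehat{\mathbb H}^{-j}(\Z/q,\sd_qY)\to\HP_{j-1}(Y)[q]\to0,
\end{equation}
where \([q]\) denotes the \(q\)-torsion.

Third, a derivation of an algebra acts null-homotopically on its normalised \((b,B)\)-complex \cite[Section II.4]{Goodwillie}. The homotopy has components of form degree \(\pm1\). They are signed sums of composites of the derivation, the multiplication, the unit and cyclic permutations. We apply this to the derivation of \(S\) that multiplies \(S_n\) by \(n\). The resulting \emph{Euler homotopy} is tame and preserves weights.

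\subsection{Torsion in a block of weights}

Fix \(r\ge1\) and put \(N=p^r\). Divide the positive integers into \emph{long blocks} \(\{iN+1,\dots,iN+N-1\}\) and \emph{short blocks} \(\{iN\}\). Let \(R^\natural\) be the cyclic object \([k]\mapsto R^{\otimes(k+1)}\). Keep only the basis elements whose weight lies in a long block, and delete all matrix entries between different blocks. The structure maps of \(R^\natural\) are triangular for the weight, so this defines a cyclic object \(L\) in \(\Tame\).

The functor in the next statement will let us keep track of growth conditions while arguing with ordinary modules.

\begin{proposition}\label{prop:torsion}
Let \(\cH\) be a \(V\)-linear functor from \(\Tame\) to torsionfree \(V\)-modules. Then \(N^{d+1}\) annihilates \(\HP_*(\cH(L))\).
\end{proposition}

\begin{proof}
Filter \(L\) by the residue of the weight modulo \(N\). This finite filtration splits in each simplicial degree, compatibly with cyclic permutations. Its subquotients are the direct summands \(L_j\) of \(S^\natural\) with weights congruent to \(j\), for \(0<j<N\). For these weights \(n\) we have \(N/n\in V\), so the Euler homotopy shows that \(N\) kills \(\HP_*(\cH(L_j))\). Hence \(\HP_*(\cH(L))\) is a \(p\)-power torsion group.

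Put \(q=pN^{d+1}\), \(\Gamma=\Z/q\) and \(Y=\cH(\sd_qL)\). We check the hypotheses of Lemma \ref{lem:permutation}. By \eqref{eq:Tate}, it will follow that \(\HP_*(\cH(L))\) has no element of order \(q\), which proves the proposition.

The group \(\Gamma\) permutes the basis of \((\sd_qL)_k\), preserving lengths and weights. Sorting the orbits by stabiliser writes this object as \(\bigoplus_KV[\Gamma/K]\otimes E_K\) with based modules \(E_K\). So \(Y_k\) has permutation type. If \(K\) fixes a basis element of weight \(n\), then \(|K|\) divides \(n\). Since \(N\nmid n\), we get \(|K|\mid N\). This is (3).

Conditions (1) and (2) pass to degreewise split extensions. It therefore suffices to check them for \(S^\natural\) in place of \(L\), using weight-preserving maps in (1).

For (1), we follow Dold and Puppe \cite{DP}. Consider the cyclic tensor product over \(S\) of \(q\) retracts of free bimodules. It is additive in each variable. Its diagonal \(\Phi\) takes values in \(\Gamma\)-objects of \(\Tame\), and \(\Phi(S\otimes E\otimes S)=(E\otimes S)^{\otimes q}\). Applying \(\Phi\) to the simplicial two-sided bar construction gives \(\sd_qS^\natural\). By the Dold--Kan correspondence, the bar construction is simplicially homotopy equivalent to a simplicial bimodule \(P\) whose normalisation vanishes above degree \(d\). Any functor preserves simplicial homotopies. So \(\sd_qS^\natural\) is \(\Gamma\)-homotopy equivalent to \(\Phi(P)\). Now \(\Phi(P)_k\) is a direct sum indexed by \(q\)-tuples of monotone surjections \([k]\to[k_i]\) with \(k_i\le d\). If \(k>qd\), the surjections in each tuple factor through a common degeneracy. So the normalisation of \(\Phi(P)\) is bounded.

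For (2), let \(K\le\Gamma\) have order \(\kappa\). The \(K\)-fixed basis elements of \((\sd_qS^\natural)_k\) are the powers \(u^{\otimes\kappa}\) of the basis elements \(u\) of \((\sd_{q/\kappa}S^\natural)_k\). The other basis elements span a sum of objects induced from proper subgroups of \(K\), which do not contribute to the Brauer quotient. Each face map of \(\sd_qS^\natural\) is the \(\kappa\)-th tensor power of the corresponding map for \(\sd_{q/\kappa}S^\natural\), except that for the last face one first rotates by one letter. This rotation commutes with \(u\mapsto u^{\otimes\kappa}\). So the matrix entry of a face map from \(u^{\otimes\kappa}\) to \(u'^{\otimes\kappa}\) is the \(\kappa\)-th power of the entry from \(u\) to \(u'\).

Multiplying lengths by \(\kappa\) and raising matrix entries to the \(\kappa\)-th power defines an additive functor \(\Tame\to\Tame/\pi\). Let \(\cH'\) be its composite with \(\cH(-)/\pi\). We have shown that
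\[
\cH(\sd_qS^\natural)(K)\cong\sd_{q/\kappa}\cH'(S^\natural)
\]
as chain complexes. The right-hand side has the homology of \(\cH'(S^\natural)\). This vanishes above degree \(d\), by \eqref{eq:small} for \(S\).
\end{proof}

\subsection{The contracting homotopy}

The normalised periodic complexes of \(S\) and \(R\) have the same terms. Their differentials are \(b+B\) and \(b+\delta+B\), where \(\delta\) strictly raises or strictly lowers weights. Put \(\Delta=\delta+B\). Take the decomposition \eqref{eq:small} for \(S\), and let \(h\) be a weight-preserving contraction of \(Q'\) with \(h^2=0\), extended by zero on \(Q\).

The homological perturbation lemma \cite{Crainic} applies wherever \(\sum_j(-h\Delta)^j\) converges. It gives a homotopy equivalence between the periodic complex of \(R\) and the \(\Z/2\)-graded complex \(Q\) with differential
\[
\partial=b+\operatorname{pr}_Q\circ\Delta\sum_{j\ge0}(-h\Delta)^j\Big|_Q.
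\]
The map \(hB\) raises form degree by two, while \(h\delta\) preserves it and changes the weight. So a component of \(\sum_j(-h\Delta)^j\) between fixed form degrees and weights \(n,n'\) is a finite sum of products of at most \(|n'-n|+C\) maps from a finite list of tame maps. It therefore satisfies
\begin{equation}\label{eq:growth}
v_\eps(f_{n'n}x)\ge v_\eps(x)-C\eps(|n'-n|+1)\qquad(0<\eps\le1/C).
\end{equation}
The same bound holds for \(\partial\).

\begin{proposition}\label{prop:contraction}
For every \(\eta>0\), there are a constant \(C\) and odd maps \(H_{n'n}\colon Q_n\otimes F\to Q_{n'}\otimes F\), for weights \(n,n'\ge1\), such that \([\partial,H]=1\) in positive weights and
\begin{equation}\label{eq:estimate}
v_\eps(H_{n'n}x)\ge v_\eps(x)-(\eta+C\eps)|n'-n|-C\log(n+n')
\end{equation}
for \(0<\eps\le1/C\). Moreover, \(H_{n'n}=0\) for \(n'<n-C\) in the raising case, and for \(n'>n+C\) in the lowering case.
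\end{proposition}

\begin{proof}
Let \(N=p^r\) be as above. In positive weights, write \(\partial=\partial_0+\partial_1\), where \(\partial_0\) is the block-diagonal part. It is a tame differential.

Let \(Q_L\) be the part of \(Q\) in the long blocks. For any \(\cH\) as in Proposition \ref{prop:torsion}, the perturbation series for \(\cH(L)\) is finite in each form degree. So \((\cH(Q_L),\partial_0)\) computes \(\HP_*(\cH(L))\). Let \(Z\subseteq Q_L\) be the kernel of \(\partial_0\), and take for \(\cH(E)\) the module of tame maps \(Z\to E\). The inclusion of \(Z\) is a cycle in \(\cH(Q_L)\). Hence there is an odd tame map \(t\colon Z\to Q_L\) with \(\partial_0t=N^{d+1}\). Then \(N^{d+1}-t\partial_0\) takes values in \(Z\), and
\[
s=t\,(N^{d+1}-t\partial_0)\qquad\text{satisfies}\qquad[\partial_0,s]=N^{2d+2}.
\]
We replace \(s\) by its block-diagonal part, which has the same property. On the short blocks, we transfer the Euler homotopy to \(Q\). This gives one tame map \(s\) with \([\partial_0,s]=n\) in weight \(n\). Let \(H_0\) be \(s/N^{2d+2}\) on the long blocks and \(s/n\) on the short block \(\{n\}\).

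Now \([\partial,H_0]=1+\theta\), where \(\theta=[\partial_1,H_0]\). The operator \(\theta\) commutes with \(\partial\) and moves blocks strictly in one direction. So
\[
H=H_0\sum_{j\ge0}(-\theta)^j
\]
is a finite sum in each component, satisfies \([\partial,H]=1\), and has the stated vanishing property.

Each term of \(H_{n'n}\) runs monotonically through blocks that meet the interval between \(n\) and \(n'\), and applies \(H_0\) at most twice in each. There are at most \(k=|n'-n|/N+2\) such blocks of each kind. By tameness of \(s\) and \eqref{eq:growth}, the factors \(s\) and \(\partial_1\) together lower \(v_\eps\) by at most \(C\eps(|n'-n|+1)\). It remains to count denominators. A product of at most \(k\) consecutive positive integers bounded by \(n+n'\) has \(p\)-adic order at most \(k+\log_p(n+n')\). So the total denominator has \(p\)-adic order at most
\[
2(2d+2)rk+2\bigl(rk+k+\log_p(n+n')\bigr).
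\]
This gives \eqref{eq:estimate} as soon as \(\nu(p)\bigl((4d+6)r+2\bigr)/p^r\le\eta\), which holds for large \(r\).
\end{proof}

\begin{theorem}\label{thm:deformation}
\begin{enumerate}
\item In the raising case, for every \(\alpha>0\), the projection \(\cO_\alpha(R)\to R_0\otimes F\) induces a bounded homotopy equivalence of periodic cyclic complexes.
\item In the lowering case, if \(\wt(w)=|w|\) for all \(w\), then the inclusion of \(R_0\) induces an isomorphism \(\HP_*(R_0\otimes F)\cong\HP_*(R\otimes F)\).
\end{enumerate}
\end{theorem}

\begin{proof}
(1) The periodic complex of \(\cO_\alpha(R)\) is \(\prod_k\cO_\alpha(\Omega^k(R))\). A component satisfying \eqref{eq:growth} with \(n'\ge n\) changes \(v_{\eps,\alpha}\) by at least \((\alpha-C\eps)(n'-n)-C\eps\). So the perturbation series converges to a bounded operator in each form degree. The kernel of the projection is the part of positive weight, and it is thus homotopy equivalent to the positive weight part of \((\cO_\alpha(Q),\partial)\).

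Take \(\eta<\alpha\) in Proposition \ref{prop:contraction}, and let \(\eps\) be small enough that \(\eta+C\eps<\alpha\). Since weights are bounded by lengths, \(v_{\eps/2}\ge v_\eps+\eps n'/2\) in weight \(n'\). As \(n\le n'+C\) whenever \(H_{n'n}\ne0\), estimate \eqref{eq:estimate} gives
\[
v_{\eps/2,\alpha}(H_{n'n}x)\ge v_{\eps,\alpha}(x)+\tfrac12\eps n'-C'\log(n'+1).
\]
The sum of the last two terms is bounded below. So \(H\) defines a bounded contraction. The projection has a bounded linear section and a contractible kernel, and is therefore a homotopy equivalence.

(2) All maps in the perturbation lemma have entries in \(V\) and do not raise lengths, so they are bounded on \(\cO_0\). We must show that the quotient of \((\cO_0(Q),\partial)\) by its weight zero part is exact. Let \(x=\sum_{n\ge1}x_n\) be a cycle, and choose \(\eps>0\) with \(v_0(x_n)-\eps n\to\infty\). Take \(\eta<\eps/2\) in Proposition \ref{prop:contraction}. Letting the parameter in \eqref{eq:estimate} tend to zero, and using \(n'\le n+C\), we get
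\[
v_0(H_{n'n}x_n)\ge(\eps-\eta)n-C'\log(n+1)\ge\tfrac12\eps n-C''.
\]
So \(Hx\) converges in \(\cO_0(Q)\), and \(\partial Hx=x\).
\end{proof}

\begin{theorem}\label{thm:main}
Let \(D\) be a based dagger algebra whose reduction has finite filtered dimension. For every \(m\ge1\), the canonical maps
\[
X(T_m\otimes F)\longleftarrow\mathsf{HP}(T_m\otimes F)\longrightarrow\mathsf{HP}(D\otimes F)
\]
from the periodic cyclic complex of \(T_m\otimes F\) are bounded homotopy equivalences. Consequently, \(\HA_*(D)\cong\HP_*(D\otimes F)\).
\end{theorem}

\begin{proof}
The left map is a homotopy equivalence for every quasi-free algebra \cite{CQ}, and Lemma \ref{lem:tube}(2) applies. By Lemmas \ref{lem:lift}(1) and \ref{lem:tube}(3), the algebras \(R\) and \(S\) of Section \ref{sub:HA} satisfy the assumptions of this section, with \(R_0=D^+\). Theorem \ref{thm:deformation}(1) and Lemma \ref{lem:tube}(1) show that the right map is a homotopy equivalence, after splitting off the summand \(F\) coming from the adjoined unit. Both maps are compatible with the projective system, and the right-hand system is constant. Now take homotopy limits.
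\end{proof}

\begin{corollary}\label{cor:Banach}
Let \(D\) be a unital, \(\pi\)-adically complete, torsionfree \(V\)-algebra in which all subsets are bounded. If \(D/\pi D\) has finite Hochschild dimension over \(\resf\), then \(\HA_*(D)\cong\HP_*(D\otimes F)\).
\end{corollary}

\begin{proof}
When all lengths are zero, every linear map has finite degree.
\end{proof}

\section{Applications in positive characteristic}\label{sec:applications}

\subsection{Independence of the lifting}

A \emph{finitely generated dagger lifting} of a unital \(\resf\)-algebra \(A\) is a dagger algebra \(D\) with \(D/\pi D\cong A\) that is a bornological quotient of the dagger completion \(V\langle x_1,\dots,x_k\rangle^\dagger\) of a free algebra. We call \(\gr A\) \emph{connected} if \(\Fil_0A=\resf\).

\begin{lemma}\label{lem:basis}
Let \(A\) be a filtered \(\resf\)-algebra with \(\gr A\) connected and finitely presented. Then every finitely generated dagger lifting \(D\) of \(A\) is based, with a basis inducing the given filtration on \(A\).
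\end{lemma}

\begin{proof}
Enlarge the set of generators \(x_i\) so that the symbols of their images generate \(\gr A\). Give \(x_i\) the least degree \(\ell\ge1\) for which its image lies in \(\Fil_\ell A\), and use these degrees to define \(v_\eps\) on \(V\langle x\rangle^\dagger\). Choose a set \(I\ni1\) of monomials whose symbols form a basis of \(\gr A\).

Since \(\gr A\) is finitely presented, there are finitely many relations \(r_j\) of \(A\) such that every relation of degree at most \(\ell\) is a linear combination of products \(ur_ju'\) of degree at most \(\ell\). Lift the \(r_j\) to polynomials over \(V\) of the same degrees. In \(D\) we have \(r_j=\pi g_j\) for some \(g_j\in V\langle x\rangle^\dagger\), and \(v_\eps(\pi g_j)\ge1/2\) for small \(\eps\).

Every monomial \(w\) is a \(V\)-linear combination of elements of \(I\), products \(ur_ju'\) and multiples of \(\pi\), all of degree at most \(|w|\). Replace \(r_j\) by \(\pi g_j\). We get \(w=\lambda(w)+\mu(w)\) in \(D\), where \(\lambda(w)\in E(I)\) and \(\mu(w)\in V\langle x\rangle^\dagger\) satisfy
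\[
v_\eps(\lambda(w))\ge v_\eps(w),\qquad v_\eps(\mu(w))\ge v_\eps(w)+1/2.
\]
So \(\sum_j\lambda\mu^j\colon V\langle x\rangle^\dagger\to E(I)\) converges, does not decrease \(v_\eps\), and does not change images in \(D\). Hence \(E(I)\to D\) is a bornological quotient map. It is injective, because \(D\) is torsionfree and every nonzero series is a power of \(\pi\) times a series with nonzero image in \(A\). Applying \(\sum_j\lambda\mu^j\) to products shows that \(v_\eps(xy)\ge v_\eps(x)+v_\eps(y)\) in \(D\).
\end{proof}

\begin{theorem}\label{thm:MW}
Let \(A\) be a filtered \(\resf\)-algebra of finite filtered dimension, with \(\gr A\) connected and finitely presented. Then \(\HP_*(D\otimes F)\cong\HA_*(A)\) for every finitely generated dagger lifting \(D\) of \(A\).
\end{theorem}

\begin{proof}
Combine Lemma \ref{lem:basis}, Theorem \ref{thm:main} and \eqref{eq:reduction}.
\end{proof}

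Under a Noetherian hypothesis, the growth condition is automatic.

\begin{proposition}\label{prop:Noether}
Let \(A\) be a filtered \(\resf\)-algebra of finite Hochschild dimension. If \(\gr A\) is connected and \(\gr A\otimes(\gr A)^{\mathrm{op}}\) is Noetherian, then \(A\) satisfies the hypotheses of Theorem \ref{thm:MW}.
\end{proposition}

\begin{proof}
The algebra \(\gr A\) is connected and Noetherian, hence finitely presented. By repeatedly lifting finite sets of homogeneous generators, we get a resolution of \(A\) by finitely generated filtered free bimodules whose associated graded complex is exact. It has a filtration-preserving linear contraction. Some syzygy is projective, so it is the image of an idempotent endomorphism of one of these free bimodules. Every bimodule map between finitely generated filtered free bimodules has finite degree. So we may truncate the resolution there.
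\end{proof}

\begin{example}
Proposition \ref{prop:Noether} applies to quantum tori, where \(\gr A\) is a quotient of a quantum affine space. It applies to crystalline differential operators on a smooth affine variety: give the coordinate functions degree one and a generating set of vector fields a large degree, so that \(\gr A\) is commutative and finitely generated. The same device, with module generators in place of vector fields, covers every algebra of finite Hochschild dimension that is finite over a finitely generated centre. These include Azumaya algebras on smooth affine varieties, and crossed products of such varieties by finite groups of order prime to \(p\).
\end{example}

\begin{remark}
The dimension hypothesis cannot be imposed on the generic fibre alone. The algebras \(V[\Z/p]\) and \(V[x]/(x^p)\) have isomorphic reductions, and the first is separable after inverting \(\pi\). The spaces \(\HP_0(-\otimes F)\) have dimensions \(p\) and \(1\), whereas \(\HA_0\) of the common reduction is \(F\) by homotopy invariance \cite{MM-HA}.
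\end{remark}

\subsection{Cyclic homology of group algebras}

Let \(G\) be a finitely generated group. A \emph{combing} is a sequence of uniformly quasi-Lipschitz maps \(f_t\colon G\to G\) such that \(f_0=1\), consecutive maps are uniformly close, and \(f_t(g)=g\) for each \(g\) and large \(t\). Let \(\ell\colon G\to\N\) be subadditive and quasi-isometric to word length, with \(\ell(1)=0\). Then \(V[G]^\dagger=E(G)\) for the length function \(\ell\). We call the combing \emph{roughly geodesic} if
\[
\ell(f_t(g))+\ell(f_t(g)^{-1}g)\le\ell(g)+C\qquad\text{for all }t\text{ and }g.
\]

\begin{theorem}\label{thm:groups}
Suppose that \(G\) has a roughly geodesic combing and finite cohomological dimension over \(\resf\). Then \(\HA_*(\resf[G])\cong\HP_*(V[G]^\dagger\otimes F)\).
\end{theorem}

\begin{proof}
By Theorem \ref{thm:main} and \eqref{eq:reduction}, it suffices to show that \(\resf[G]\) has finite filtered dimension. Combable groups have type \(\mathrm{FP}_\infty\) \cite{Alonso}. So the trivial module has a finite resolution \(P\) by retracts of finitely generated free \(\resf[G]\)-modules. Let \(C_\bullet(G)\) be the homogeneous bar complex. Choose equivariant comparison maps \(\varphi\colon P\to C_\bullet(G)\) and \(\psi\colon C_\bullet(G)\to P\), and an equivariant homotopy \(\gamma\) between \(1\) and \(\psi\varphi\). As in \cite{Meyer,Mukherjee}, the combing gives a contraction
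\[
\sigma(x_0,\dots,x_k)=\sum_t\sum_{i=0}^k(-1)^i\bigl(f_tx_0,\dots,f_tx_i,f_{t+1}x_i,\dots,f_{t+1}x_k\bigr)
\]
of the normalised complex, which we use for \(C_\bullet(G)\). Then \(h=\psi\sigma\varphi+\gamma\) contracts \(P\). There are finitely many orbits of simplices of any given dimension and diameter. So \(h\) sends a generator at \(x\in G\) to a chain supported within a bounded distance of the path \((f_t(x))_t\). Every point \(u\) in this support satisfies \(\ell(u)+\ell(u^{-1}x)\le\ell(x)+C\).

The complex \(P\otimes\resf[G]\), with \(g(x\otimes y)g'=gx\otimes gyg'\), is a projective bimodule resolution of \(\resf[G]\). In the free bimodules of which its terms are retracts, \(x\otimes y\) has length \(\ell(x)+\ell(x^{-1}y)\). The idempotents and differentials have finite degree by finite generation. So does \(h\otimes1\), because
\[
\ell(u)+\ell(u^{-1}y)\le\ell(u)+\ell(u^{-1}x)+\ell(x^{-1}y)\le\ell(x)+\ell(x^{-1}y)+C.\qedhere
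\]
\end{proof}

Word-hyperbolic groups are combed by geodesics for the word length. A group acting geometrically on a \(\mathrm{CAT}(0)\) polyhedral complex has a roughly geodesic combing for \(\ell(g)=\lceil\operatorname{dist}(o,go)\rceil\), where \(o\) is a base point. In both cases the group acts properly on a finite-dimensional contractible complex. So its cohomological dimension over \(\resf\) is finite if it has no \(p\)-torsion, and Theorem \ref{thm:groups} applies. Our argument does not cover arbitrary combings, for which lengths may grow by a constant factor.

\subsection{Cyclic homology of filtered deformations}

Block \cite{Block} showed in characteristic zero that a filtered algebra has the periodic cyclic homology of its degree zero part, provided the Hochschild homology of its associated graded algebra vanishes in high degrees. The lowering case of Theorem \ref{thm:deformation} gives a version for dagger completions, and hence in characteristic \(p\).

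\begin{theorem}\label{thm:Block}
Let \(A\) be a filtered \(V\)-algebra such that \(\gr A\) is finitely generated and free of finite rank in each degree. Suppose that \(\gr A\otimes\resf\) has finite Hochschild dimension. Then
\[
\HA_*(A/\pi A)\cong\HP_*(A^\dagger\otimes F)\cong\HP_*(\Fil_0A\otimes F).
\]
\end{theorem}

\begin{proof}
The algebra \(A^\dagger\) is based by Example \ref{ex:based}. The first isomorphism follows from Lemma \ref{lem:lift}(2), Theorem \ref{thm:main} and \eqref{eq:reduction}. For the second, use an adapted basis to identify the modules underlying \(R=A^\dagger\) and \(S=(\gr A)^\dagger\), and let the weight be the length. The difference of the two multiplications strictly lowers weights, and \(S\) has finite tame dimension by Lemma \ref{lem:lift}. Now apply Theorem \ref{thm:deformation}(2).
\end{proof}

\begin{corollary}
Let \(G\) be a finite group of order prime to \(p\) acting linearly on \(V^k\), and let \(A\) be a filtered \(V\)-algebra with \(\gr A\cong V[x_1,\dots,x_k]\rtimes G\). Then
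\[
\HA_0(A/\pi A)\cong F[G]/[-,-],\qquad\HA_1(A/\pi A)=0.
\]
In particular, \(\HA_0\cong F\) and \(\HA_1=0\) for the Weyl algebras over \(\resf\), and for the enveloping algebra of every finite-dimensional Lie algebra over \(\resf\) that lifts to \(V\).
\end{corollary}

\begin{proof}
The crossed product has finite Hochschild dimension modulo \(\pi\), and \(\Fil_0A\otimes F=F[G]\) is separable.
\end{proof}

\end{document}
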